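\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\title{Counting Strategic Agents via the Birthday Problem:\\
A Short Proof of the Minimum Winning Coalition Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.2cm}

\begin{abstract}
In a market with $n$ boys and $n$ girls, the boy-proposal deferred-acceptance algorithm
gives every girl her worst stable partner. A group of girls is a {\em winning coalition} if,
by holding out for their best stable partners, they make the algorithm return the
girl-optimal stable matching. Ndiaye, Norin and Vetta proved that, under uniformly random
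preferences, the minimum winning coalition has expected cardinality
$\frac12\log n+O(\log\log n)$. We give a short, self-contained proof. Let the girls rank the
boys by independent uniform scores. Once the proposals and their scores are fixed, the arcs
of the rotation graph are exactly independent, and counting its cycles is a birthday problem.
The same estimate gives their second theorem, that a random group of $(1-\varepsilon)n$ girls
fails to win with probability bounded away from zero. A brief extra argument improves the
error term from $O(\log\log n)$ to $O(1)$.
\end{abstract}

\section{Introduction}

Consider $n$ boys and $n$ girls, each of whom ranks everyone on the other side. Gale and
Shapley~\cite{GS62} showed that the deferred-acceptance algorithm finds a stable matching,
and that this matching is the best stable one for the side that proposes. For random
preferences the advantage is large. Pittel~\cite{Pit89} proved that when the boys propose,
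the average rank of a boy's partner is about $\log n$, against about $n/\log n$ for a girl.

The advantage is also fragile. Ashlagi et al.~\cite{AKL17} showed that removing a single girl
reverses it, and Kupfer~\cite{Kup18} found a comparable effect when a single girl acts
strategically. He conjectured that $O(\log n)$ strategic girls are enough, in expectation, to
obtain the girl-optimal stable matching exactly. Ndiaye, Norin and Vetta~\cite{NNV20}
confirmed this by showing that the smallest such coalition has expected cardinality
$\frac12\log n+O(\log\log n)$. They also showed that a randomly chosen coalition needs
$n-o(n)$ members to succeed with high probability. Kupfer~\cite{Kup26} has recently applied
the first theorem to bound the number of stable matchings that survive one girl's manipulation.

The proofs in~\cite{NNV20} are the only ones we know of. They reduce both theorems to counting
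cycles in the {\em rotation graph}, which resembles a random mapping but has dependent arcs. The
graph is then explored one proposal at a time, in a second phase of the algorithm. For the
first theorem this takes seven properties maintained along the process, a domination lemma for
counters, Chernoff bounds on the length of the explored path at each time, and a summation over
three ranges of time. The second theorem takes a different exploration and five more properties.

In this paper we remove the dependence instead of bounding it. We let each girl rank the boys
by random numerical scores, and we condition on the proposals made by the algorithm
{\em together with their scores}. The arcs then become independent, with probabilities given
by a one-dimensional integral, so there is no second phase to analyze. Both theorems follow
from one birthday estimate for the expected number of cycles of each length.

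Several ingredients come from earlier work. The reduction to cycles, the comparison with random
mappings and the use of $2$-cycles for random coalitions are from~\cite{NNV20}, and rotations
are due to Irving and Leather~\cite{IL86}. Uniform scores underlie the integral formulas of
Knuth~\cite{Knu76} and Pittel~\cite{Pit89,Pit92}. Revealing preferences only when needed, and
comparing the proposals with a coupon collector, goes back to Wilson~\cite{Wil72} and
Knuth~\cite{Knu76}; running the collector on Poisson clocks is also standard~\cite{Hol86}.
Our cycle count is a perturbed form of the classical one for random mappings, due to
Kruskal~\cite{Kru54} in the uniform case and treated by Ross~\cite{Ros81} in the weighted case.
The only results we use without proof are the Gale--Shapley theorem and textbook inequalities.

\subsection{Overview}

Section~\ref{sec:background} defines the algorithm and the rotation graph.
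Section~\ref{sec:incentives} relates winning coalitions to cycles, and Section~\ref{sec:ex}
gives a small example. Section~\ref{sec:model} states the two theorems and proves the birthday
estimate. The theorem on minimum coalitions is proved in Section~\ref{sec:minimum} and the
theorem on random coalitions in Section~\ref{sec:random}.

\section{The Stable Matching Problem}\label{sec:background}

All rankings are strict and complete. For a perfect matching $\mu$ between the boys and the
girls, $\mu(x)$ denotes the partner of $x$. A boy and a girl {\em block} $\mu$ if each prefers
the other to their own partner, and $\mu$ is {\em stable} if no pair blocks it. Two people are
{\em stable partners} if some stable matching pairs them.

\subsection{The Deferred-Acceptance Algorithm}

While some boy is unmatched, one such boy proposes to the best girl he has not yet tried. She
keeps her best proposer so far and rejects any other. A girl stays matched once she has had a
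proposal, so the algorithm stops exactly when every girl has had one.

\begin{theorem}[\cite{GS62,MW71}]
In whatever order the unmatched boys are selected, the algorithm outputs a stable matching in
which every boy has his best stable partner.
\end{theorem}

This is the {\em boy-optimal} stable matching $\one$. Exchanging the two sides gives the
{\em girl-optimal} stable matching $\zero$. We call the girls $g_1,\dots,g_n$, and we write
$b_i$ for the partner of $g_i$ in $\one$.

\subsection{The Rotation Graph}

Let $N_i$ be the set of girls who strictly prefer $b_i$ to their partner in $\one$. By
stability, $b_i$ prefers $g_i$ to every girl in $N_i$. The {\em rotation graph} $H$ has vertex
set $[n]=\{1,\dots,n\}$, and it has an arc $(i,j)$ when $g_j$ is the favourite of $b_i$ in
$N_i$. If $N_i$ is empty then no arc leaves $i$. There are no loops and every out-degree is at
most one. Hence the directed cycles of $H$ are vertex-disjoint and have length at least two.

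\section{Incentives in the Stable Matching Problem}\label{sec:incentives}

As in~\cite{NNV20}, a set $F$ of girls is a {\em winning coalition} if $\zero$ is the only
stable matching that gives every girl in $F$ her best stable partner. Such girls can force the
outcome $\zero$ by rejecting all other boys. A {\em minimum winning coalition} is one of least
cardinality.

Symmetrically, a set of boys is winning if $\one$ is the only stable matching that gives each
of them his best stable partner. It is more convenient to characterize these sets. The
following is the mirror image of \cite[Theorem~3.1]{NNV20}; we prove it directly from the
definition of stability.

\begin{theorem}\label{thm:winning}
The set $\{b_i:i\in I\}$ is winning if and only if $I$ meets every cycle of $H$.
\end{theorem}
\begin{proof}
Suppose $I$ misses a cycle. Match $b_i$ with $g_j$ for each arc $(i,j)$ of that cycle, and keep
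the other pairs of $\one$. The resulting matching $\mu\ne\one$ leaves no girl worse off, so any
girl who prefers $b_i$ to her partner in $\mu$ lies in $N_i$. But every boy $b_i$ likes
$\mu(b_i)$ at least as much as each girl in $N_i$. Thus $\mu$ is stable and the set is not winning.

Conversely, suppose the set is not winning. Then, for some stable matching $\mu$, the set
$D=\{i:\mu(b_i)\neq g_i\}$ is non-empty and disjoint from $I$. Take $i\in D$ and write
$\mu(b_i)=g_\ell$. In $\mu$ the boy $b_\ell$ has lost his best stable partner $g_\ell$. As these
two do not block $\mu$, we have $g_\ell\in N_i$. So $H$ has an arc $(i,j)$, and $b_i$ likes
$g_j$ at least as much as $g_\ell$. If $j\notin D$ then $b_i$ and $g_j$ block $\mu$. Hence every
vertex of $D$ has an arc into $D$. Therefore $D$ contains a cycle, and $I$ misses it.
\end{proof}

\begin{corollary}\label{cor:cycles}
The minimum cardinality of a winning set of boys is the number of cycles of $H$.
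\end{corollary}

\section{An Illustrative Example}\label{sec:ex}

Take the following rankings, listed from best to worst.
\[
\begin{array}{c|cccc}
b_1&g_1&g_2&g_3&g_4\\
b_2&g_2&g_3&g_1&g_4\\
b_3&g_1&g_3&g_2&g_4\\
b_4&g_4&g_1&g_2&g_3
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
g_1&b_2&b_1&b_3&b_4\\
g_2&b_1&b_3&b_2&b_4\\
g_3&b_3&b_1&b_2&b_4\\
g_4&b_1&b_4&b_2&b_3
\end{array}
\]
The only rejection in the algorithm is that of $b_3$ by $g_1$, and each $b_i$ ends with $g_i$.
Here $N_1=\{g_2,g_4\}$, $N_2=\{g_1\}$, $N_3=\{g_2\}$ and $N_4=\emptyset$, so the arcs of $H$ are
$(1,2)$, $(2,1)$ and $(3,2)$. There is one cycle, and a set of boys is winning exactly when it
contains $b_1$ or $b_2$. Observe that each arc is decided by girls to whom the boy never
proposed. This will be the source of independence.

\section{The Random Matching Model}\label{sec:model}

From now on the $2n$ rankings are independent and uniformly random. Logarithms are natural and
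$n$ is sufficiently large. These are the two theorems of Ndiaye, Norin and Vetta, the second
with an explicit constant.

\begin{theorem}\label{thm:main}
In the random matching model, a minimum winning coalition $F$ satisfies
\[
\E(|F|)=\tfrac12\log n+O(\log\log n).
\]
\end{theorem}

\begin{theorem}\label{thm:random}
Fix $0<\varepsilon<1$. In the random matching model, a uniformly random set of
$\lfloor(1-\varepsilon)n\rfloor$ girls, chosen independently of the rankings, fails to be a
winning coalition with probability at least $\frac38\varepsilon^2-o(1)$.
\end{theorem}

\subsection{Overview of the Proofs}

The model is unchanged when the two sides are exchanged. So it suffices to prove both theorems
for coalitions of boys, which by Theorem~\ref{thm:winning} means studying the cycles of $H$.
There are three steps. Lemma~\ref{lem:birthday} counts cycles in any graph whose vertices choose
their arcs independently from nearly the same distribution. Lemma~\ref{lem:arcs} shows that $H$
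is such a graph, conditional on a ``good'' run of the algorithm. Lemma~\ref{lem:good} shows that
almost every run is good.

\subsection{A Technical Tool for Cycles}

\begin{lemma}\label{lem:birthday}
Let $0<\eta<1$ and let $w$ be a probability distribution on $[n]$. For each $i$, let
$A_i\subseteq[n]$ satisfy $i\in A_i$ and $w(A_i)\le\eta$. Suppose the vertices of $[n]$
independently choose at most one outgoing arc each, where the probability $p_{ij}$ of the arc
$(i,j)$ satisfies
\[
p_{ij}=0\ \text{ for } j\in A_i,
\qquad
(1-\eta)w_j\le p_{ij}\le(1+\eta)w_j\ \text{ for } j\notin A_i .
\]
Then, for $2\le k\le n$, the expected number $\lambda_k$ of cycles of length $k$ satisfies
\begin{equation}\label{eq:birthday}
1-k^2\eta\ \le\ k\lambda_k\ \le\ \exp\left(k\eta-\frac{k(k-1)}{2n}\right).
\end{equation}
\end{lemma}
\begin{proof}
Call $(i_1,\dots,i_k)$ {\em admissible} if its entries are distinct and
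$i_{r+1}\notin A_{i_r}$ for every $r$, where $i_{k+1}=i_1$. By independence, $k\lambda_k$ is the
sum of $p_{i_1i_2}\cdots p_{i_ki_1}$ over the admissible sequences. Let $\pi_k$ be the
probability that $k$ independent samples from $w$ form an admissible sequence. Then
\begin{equation}\label{eq:sandwich}
(1-\eta)^k\pi_k\ \le\ k\lambda_k\ \le\ (1+\eta)^k\pi_k .
\end{equation}
Since $i\in A_i$, an inadmissible sequence has $i_s\in A_{i_r}$ for some $r\ne s$. Each of these
$k(k-1)$ events has probability at most $\eta$. So $\pi_k\ge1-k(k-1)\eta$, and
$k\lambda_k\ge\pi_k-k\eta\ge1-k^2\eta$.

For the upper bound we use the fact that birthdays are most likely to be distinct when they are
uniform. Precisely, Maclaurin's inequality \cite[Theorem~52]{HLP52} says that the $k$th
elementary symmetric polynomial $e_k$ of $n$ non-negative numbers with sum $1$ is at most
$\binom nk n^{-k}$. Hence
\[
\pi_k\ \le\ k!\,e_k(w)\ \le\ \prod_{s=0}^{k-1}\left(1-\frac sn\right)
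\ \le\ \exp\left(-\frac{k(k-1)}{2n}\right),
\]
and it remains to use $(1+\eta)^k\le e^{k\eta}$ in~\eqref{eq:sandwich}.
\end{proof}

\section{Minimum Winning Coalitions}\label{sec:minimum}

\subsection{Generating the Rotation Graph}

Let every girl $g$ give every boy $b$ an independent {\em score} $u(g,b)$, uniform on $[0,1]$,
and let her prefer {\em lower} scores. This generates the girls' rankings with the correct
distribution.

The {\em transcript} lists, for each boy, the girls he proposes to, in order, together with the
scores they give him. Each boy proposes down his ranking as far as his partner in $\one$, so the
transcript does not depend on the order in which the boys are selected. It determines $\one$ and
the quantities
\[
A_i=\{j: b_i\text{ proposes to }g_j\},\qquad
y_j=u(g_j,b_j),\qquad S=\sum_{j=1}^n y_j .
\]
We call a transcript {\em good} if
\[
S\ \ge\ \frac{n}{4\log n}\qquad\text{and}\qquad |A_i|\ \le\ \log^3n\ \text{ for every } i .
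\]

\begin{lemma}\label{lem:arcs}
Conditional on any good transcript, $H$ satisfies the hypotheses of Lemma~\ref{lem:birthday}
with these sets $A_i$, with $w_j=y_j/S$ and with $\eta=(\log^5n)/n$.
\end{lemma}
\begin{proof}
For each boy $b_i$ the transcript omits two things: his ranking of the girls $g_j$ with
$j\notin A_i$, and the scores these girls give him. The algorithm never inspects these data, so
changing them does not change the transcript. Conditional on the transcript they are therefore
still independent and uniform.

A girl to whom $b_i$ proposed ends with $b_i$ or with someone she prefers. Thus
\[
N_i=\{g_j:\ j\notin A_i\ \text{ and }\ u(g_j,b_i)<y_j\}.
\]
As the $y_j$ are now constants, the arc leaving $i$ is a function of the omitted data of $b_i$
alone. So the vertices choose their arcs independently, and $p_{ij}=0$ for $j\in A_i$.

Generate the rest of the ranking of $b_i$ by placing his untried girls at independent uniform
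positions in $[0,1]$. Let $j\notin A_i$ and suppose $g_j$ is at position $x$. She is in $N_i$
with probability $y_j$. Independently, each other untried girl $g_\ell$ is both ahead of her and
in $N_i$ with probability $xy_\ell$. Hence
\[
p_{ij}\ =\ y_j\int_0^1\prod_{\ell\notin A_i\cup\{j\}}(1-xy_\ell)\,dx .
\]
For $x,y\in(0,1)$ we have $(1-x)^y\le1-xy\le e^{-xy}$. So the product lies between $(1-x)^S$ and
$e^{-x(S-|A_i|-1)}$, and integrating gives
\[
\frac{y_j}{S+1}\ \le\ p_{ij}\ \le\ \frac{y_j}{S-|A_i|-1}.
\]
In a good transcript $(|A_i|+1)/S=O((\log^4n)/n)=o(\eta)$. This gives the required bounds on
$p_{ij}$, and also $w(A_i)\le|A_i|/S\le\eta$. Finally, $i\in A_i$ because $b_i$ proposes to $g_i$.
\end{proof}

\subsection{Properties of the Transcript}

It remains to show that the transcript is usually good. Estimates of this kind are well known;
for example, Pittel~\cite{Pit92} showed that $\max_i|A_i|$ is of order $\log^2n$ with high
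probability. The crude bounds that we need both come from a single construction.

\begin{lemma}\label{lem:good}
The transcript is good with probability $1-O(1/n)$.
\end{lemma}
\begin{proof}
Fix a boy $b$. Draw his ranking and his scores $u(g,b)$ in advance, and let him propose
instantly whenever he is unmatched. For the other boys, give each girl an independent Poisson
clock of rate one, which runs forever and whose rings carry independent uniform {\em marks} in
$[0,1]$. When the clock of $g$ rings, take the first unmatched boy in some fixed order, if there
is one. If he has already tried $g$, the ring is {\em wasted}. Otherwise he proposes to $g$ and
the mark is his score. By memorylessness, each such proposal goes to a uniformly random untried
girl and has a fresh uniform score. So the transcript has the correct distribution.

Let $\tau=3\log n$. Let $m_g$ be the least mark on the clock of $g$ up to time $\tau$, with
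$m_g=1$ if there is none. The $m_g$ are independent of each other and of the data of $b$, and
$P(m_g>x)=e^{-\tau x}$ for $0\le x<1$. Hence
\[
q:=\E(m_g)=\frac{1-e^{-\tau}}{\tau}\sim\frac1{3\log n}
\qquad\text{and}\qquad \E(m_g^2)\le\frac2{\tau^2}.
\]
With probability at least $1-ne^{-\tau}=1-n^{-2}$, every clock rings by time $\tau$. In that
case every girl has had a proposal by time $\tau$, so the algorithm has stopped, and therefore
\begin{equation}\label{eq:floor}
u(g,b')\ge m_g\quad\text{whenever a boy $b'\neq b$ proposes to a girl $g$.}
\end{equation}

First, \eqref{eq:floor} implies $S\ge\sum_g m_g-1$, since only one girl is matched to $b$. The
sum $\sum_g m_g$ has mean $nq\sim n/(3\log n)$ and variance $O(n/\log^2n)$. By Chebyshev's
inequality, $S\ge n/(4\log n)$ with probability $1-O(1/n)$.

Second, \eqref{eq:floor} implies that $g$ can reject $b$ only if $u(g,b)>m_g$. The events
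$u(g,b)>m_g$ are independent of each other and of the ranking of $b$, and each has probability
$1-q$. So $b$ is rejected by all of his top $r=\lfloor\log^3n\rfloor$ choices with probability
at most $n^{-2}+(1-q)^r=O(n^{-2})$. As $b$ was arbitrary, a union bound shows that with
probability $1-O(1/n)$ no boy makes more than $r$ proposals.
\end{proof}

\subsection{The Expected Cardinality of the Minimum Winning Coalition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By symmetry and Corollary~\ref{cor:cycles}, $\E(|F|)$ is the expected number of cycles of $H$.
There are at most $n/2$ cycles, so by Lemma~\ref{lem:good} the transcripts that are not good
contribute $O(1)$. Now condition on a good transcript. By Lemma~\ref{lem:arcs}, the
bounds~\eqref{eq:birthday} hold with $\eta=(\log^5n)/n$. The lower bound gives
\[
\sum_{k\ge2}\lambda_k\ \ge\sum_{2\le k\le\eta^{-1/2}}\left(\frac1k-k\eta\right)
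\ \ge\ \frac12\log\frac1\eta-2\ =\ \frac12\log n-\frac52\log\log n-2 .
\]
For the upper bound, if $k\le\sqrt n$ then $k\eta\le1$, so
$k\lambda_k\le e^{k\eta}\le1+2k\eta$. If $k>\sqrt n$ then $\eta\le\frac{k-1}{4n}$, so
$k\lambda_k\le\exp\bigl(-\frac{k(k-1)}{4n}\bigr)\le\frac{4n}{k(k-1)}$. Therefore
\begin{equation}\label{eq:upper}
\sum_{k\ge2}\lambda_k\ \le\sum_{2\le k\le\sqrt n}\left(\frac1k+2\eta\right)
+\sum_{k>\sqrt n}\frac{4n}{k^2(k-1)}\ =\ \frac12\log n+O(1).
\end{equation}
Both bounds are uniform over the good transcripts, which have total probability $1-O(1/n)$.
The theorem follows.
\end{proof}

\subsection{A Sharper Error Term}

This subsection is not needed for either of the two theorems. The upper bound~\eqref{eq:upper}
already has error $O(1)$, and one more use of the clocks gives a lower bound to match.

\begin{theorem}
In the random matching model, a minimum winning coalition $F$ satisfies
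$\E(|F|)=\frac12\log n+O(1)$.
\end{theorem}
\begin{proof}
Use the construction of Lemma~\ref{lem:good}, but let all the boys follow the clocks, and define
$m_g$ using $\tau=\frac12\log n$. Each of the following holds with probability $1-O(n^{-1/3})$.
\begin{itemize}
\item The algorithm is still running at time $\tau$. Indeed, the probability that every clock
has rung by then is $(1-n^{-1/2})^n\le e^{-\sqrt n}$.
\item The transcript is good and at most $\sqrt n$ rings are wasted by time $\tau$. Indeed, as
long as no boy has made more than $\log^3n$ proposals, rings are wasted at rate at most
$\log^3n$. The expected number wasted in this way by time $\tau$ is at most $\log^4n$, so
Markov's inequality and Lemma~\ref{lem:good} give the claim.
\item $\sum_g m_g^2\le3n/\tau^2$. This follows from Chebyshev's inequality, as
$\E(m_g^2)\le2/\tau^2$ and $\E(m_g^4)\le24/\tau^4$.
\end{itemize}
When all three hold, $y_j\le m_{g_j}$ for all but at most $\sqrt n$ indices $j$. Then
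$\sum_j y_j^2=O(n/\log^2n)$, and so $\sum_j w_j^2=O(1/n)$. Thus, with probability
$1-O(n^{-1/3})$, the transcript is good and has $\sum_j w_j^2=O(1/n)$.

Condition on such a transcript. Two samples from $w$ coincide with probability $\sum_j w_j^2$,
so $\pi_k\ge1-k\eta-\binom k2\sum_j w_j^2$. Now~\eqref{eq:sandwich} gives
$\lambda_k\ge\frac1k-2\eta-O(k/n)$. Summing over $2\le k\le\sqrt n$ and averaging over these
transcripts gives $\E(|F|)\ge\frac12\log n-O(1)$.
\end{proof}

\section{Random Winning Coalitions}\label{sec:random}

The second theorem needs only the case $k=2$ of Lemma~\ref{lem:birthday}.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Condition on a good transcript. By Lemma~\ref{lem:arcs} and~\eqref{eq:birthday},
$\lambda_2=\frac12+O(\eta)$. Two distinct $2$-cycles occur independently if they are disjoint,
and cannot both occur otherwise. By Bonferroni's inequality, $H$ has a $2$-cycle with
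probability at least
\[
\lambda_2-\tfrac12\lambda_2^2\ =\ \tfrac38-o(1).
\]
By Lemma~\ref{lem:good} the same bound holds unconditionally. An independent random set of
$\lfloor(1-\varepsilon)n\rfloor$ boys misses two given boys with probability
$\varepsilon^2+o(1)$. If it misses the two boys of a $2$-cycle then, by
Theorem~\ref{thm:winning}, it is not winning. Exchanging the two sides completes the proof.
\end{proof}

\section{Conclusion}

The arcs of the rotation graph are dependent only through the transcript. If one records just
the relative ranks of a girl's proposers, as in~\cite{NNV20}, then her response to one further
boy carries information about her response to the next. Recording the score of her partner
removes this effect. After that, the two theorems need only two facts about the algorithm: the
girls' partners have a large total score, and no boy makes many proposals. It would be
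interesting to know how far the same conditioning helps for non-uniform preferences.

\end{document}
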